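\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\na}{\nabla_{\mathbf a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\mathcal E_{\kappa,H}}
\newcommand{\Es}{{\rm E}_{\rm g.st}(\kappa,H)}
\newcommand{\Rem}{\mathcal R}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Hd}{H^1_{\rm div}(\Omega)}

\title[The sharp remainder under magnetic steps]{The sharp remainder for bulk superconductivity under magnetic steps}
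\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the difference between the two-dimensional Ginzburg--Landau ground state energy and its bulk approximation when the applied field is a step function. If the intensity $H$ of the field is comparable with the Ginzburg--Landau parameter $\kappa$, this difference is $O(\kappa)$, which is optimal. Our estimate holds uniformly for $0<H\le c\kappa$. For $\kappa^{-1}\ln\kappa\ll H\ll\kappa$ it gives an explicit second term, of order $\sqrt{\kappa H}\,\ln^{3/2}(\kappa/H)$, carried by the boundary and by the steps where the field changes sign. We also obtain the distribution of the order parameter in arbitrary subdomains, with an error of surface order.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection*{Motivation}
Well above the first critical field, the energy of a type~II superconductor is to leading order the integral of a local function of the applied field. This was proved by Sandier and Serfaty \cite{SS03} for uniform fields, by Attar \cite{At} for smooth fields, and by Assaad and Kachmar \cite{AK} for step fields. These proofs divide the sample into many small squares and pay for every cut. The resulting errors are much larger than the contribution that one expects from the boundary and from the steps. In this paper we find the true size of the error.

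\subsection*{The functional}
For $\kappa,H>0$, $\psi\in H^1(\Omega;\mathbb C)$ and $\Ab\in H^1(\Omega;\R^2)$, let
\begin{equation}\label{eq:GL}
\GL(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+\kappa^2H^2\int_\Omega|\curl\Ab-B_0|^2dx .
\end{equation}
Its minimum is denoted by $\Es$. By gauge invariance we always take minimizers with $\Ab$ in the space $\Hd$ of divergence free $H^1$ fields tangent to $\partial\Omega$. Minimizers satisfy $|\psi|\le1$ \cite[Prop.~10.3.1]{FH}.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $\Omega\subset\R^2$ is a bounded, simply connected domain of class $C^4$.
\item $\Sigma$ is a finite union of simple compact $C^3$ arcs, and $\partial\Omega\subset\Sigma\subset\overline\Omega$. The arcs meet only at their endpoints, called vertices, and they do so at non-zero angles. We write $\Gamma=\Sigma\cap\Omega$.
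\item $B_0$ is constant on each component of $\Omega\setminus\Sigma$, and $0<|B_0|\le1$.
\end{enumerate}
\end{assumption}
The setting of \cite{AK} is the case $B_0=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2}$ with $a\in[-1,1)\setminus\{0\}$. The uniform field is also included.

\subsection*{Energy asymptotics and applications}
Let $Q_R=(-R/2,R/2)^2$ and $\Ab_0(x)=\frac12(-x_2,x_1)$. The bulk energy is
\begin{equation}\label{eq:g}
g(b)=\lim_{R\to\infty}\frac1{R^2}\min_{u\in H^1(Q_R)}\int_{Q_R}\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx .
\end{equation}
The limit exists, lies in $[-\frac12,0]$, and is negative exactly when $b<1$; see \cite{SS03,FK13} and \cite[Thm.~2.1]{AK}. We study the remainder
\[
\Rem(\kappa,H)=\Es-\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0(x)|\Big)dx .
\]
The main theorem of \cite{AK} says that $-C_\tau\kappa^\tau\le\Rem\le C\kappa^{3/2}$ for every $\tau\in(\frac32,2)$, provided that $c_1\kappa\le H\le c_2\kappa$ and $\kappa$ is large.

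We attach a number $p$ to each arc. On $\partial\Omega$ we put $p=\sqrt{|B_0|}$. If $B_0$ takes the values $\beta,\beta'$ on the two sides of an arc of $\Gamma$, we put
\[
p=\sqrt{\frac{2|\beta\beta'|}{|\beta|+|\beta'|}}\quad\text{if }\beta\beta'<0,\qquad p=0\quad\text{if }\beta\beta'>0 .
\]
Finally, we set
\[
\gamma=\frac23\int_{\partial\Omega}p\,ds+\frac43\int_\Gamma p\,ds>0,\qquad \Lambda=\max\Big\{2,\frac12\ln\frac\kappa H\Big\}.
\]

\begin{theorem}\label{thm:main}{\bf[Uniform energy asymptotics]}
Let Assumption~\ref{ass} hold and let $c_2>0$. There is a constant $C$ such that, for all $\kappa\ge2$ and $0<H\le c_2\kappa$,
\begin{equation}\label{eq:main}
\Big|\Rem(\kappa,H)+\gamma\sqrt{\kappa H}\,\Lambda^{3/2}\Big|\le C\Big(\sqrt{\kappa H}\,\Lambda\ln\Lambda+\Lambda^2\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}{\bf[Size of the remainder]}
Let Assumption~\ref{ass} hold and let $0<c_1<c_2$.
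\begin{enumerate}
\item If $\kappa\ge2$ and $c_1\kappa\le H\le c_2\kappa$, then $|\Rem(\kappa,H)|\le C\kappa$.
\item There is $b_0>0$ such that $\limsup_{\kappa\to\infty}\kappa^{-1}\Rem(\kappa,b\kappa)<0$ for every $b\in(0,b_0)$.
\item If $\kappa\to\infty$ and $\kappa^{-1}\ln\kappa\ll H\ll\kappa$, then
\[
\Es=\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0|\Big)dx-\big(\gamma+o(1)\big)\sqrt{\kappa H}\Big(\frac12\ln\frac\kappa H\Big)^{3/2}.
\]
\item For all $\kappa\ge2$ and $H>0$, every minimizer satisfies
\[
\kappa^2H^2\int_\Omega|\curl\Ab-B_0|^2dx+\Big|\frac{\kappa^2}2\int_\Omega\Big(|\psi|^4+2g\Big(\frac H\kappa|B_0|\Big)\Big)dx+\Rem\Big|\le C\ln^2\kappa .
\]
\end{enumerate}
\end{corollary}

By item (2), the bound in item (1) cannot be improved, whatever the sample. The next statement shows that this is not peculiar to small $b$.

\begin{proposition}\label{prop:sharp}{\bf[Optimality throughout the mixed phase]}
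Let Assumption~\ref{ass} hold with $\Sigma$ connected, and let $b>0$. There are $c,C>0$, depending only on $b$ and on the values taken by $B_0$, such that
\[
\limsup_{\kappa\to\infty}\frac{\Rem(\kappa,b\kappa)}\kappa\le-c\int_{\partial\Omega}g(b|B_0|)^2ds+C|\Gamma| .
\]
\end{proposition}
In particular, for the uniform field $B_0=1$ the remainder is exactly of order $\kappa$ for every $b\in(0,1)$. For the two-valued field, the same is true whenever $b|a|<1$ and $\Omega_1$ is a small enough piece cut off at the boundary.

\begin{theorem}\label{thm:local}{\bf[Distribution of the order parameter]}
Let Assumption~\ref{ass} hold and let $0<c_1<c_2$. There is a constant $C$ such that, if $\kappa\ge2$, $c_1\kappa\le H\le c_2\kappa$ and $(\psi,\Ab)$ is a minimizer, then for every open set $D\subset\Omega$,
\[
\Big|\int_D|\psi|^4dx+2\int_Dg\Big(\frac H\kappa|B_0|\Big)dx\Big|\le C\,\big|\{x\in D:\dist(x,\partial D)\le C/\kappa\}\big| .
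\]
\end{theorem}

\subsection*{Discussion of the results}
For $B_0=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2}$ and $\Gamma=\Omega\cap\partial\Omega_1\cap\partial\Omega_2$,
\[
\gamma=\frac23|\partial\Omega\cap\partial\Omega_1|+\frac23\sqrt{|a|}\,|\partial\Omega\cap\partial\Omega_2|+\frac43\sqrt{\frac{2\max(-a,0)}{1+|a|}}\;|\Gamma| .
\]
In our trial state, this term comes from a layer of width $\approx\sqrt{\Lambda/(\kappa H)}$ that contains no vortices. The layer runs along $\partial\Omega$, and along $\Gamma$ when $\Gamma$ separates vortices from antivortices.

The results compare with earlier work as follows.
\begin{enumerate}
\item For $H=b\kappa$ with $b>1/|a|$ the bulk term vanishes, and Assaad, Kachmar and Persson-Sundqvist \cite{AKP} found the term of order $\kappa$. Fournais and Kachmar \cite{FK11} treated uniform fields with $H/\kappa\to1$. For the model problem \eqref{eq:g}, with a prescribed potential on a square, an error $O(R)$ is known \cite[Thm.~2.1]{AK}. We know of no earlier $O(\kappa)$ bound for \eqref{eq:GL} inside the mixed phase, even when $B_0=1$.
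\item For $B_0=1$ and $H\ll\kappa$, Sandier and Serfaty derived an obstacle problem \cite{SS00} and expanded the energy up to $o(\kappa H)$ \cite{SS12}. Our layer has the one-dimensional profile of that obstacle problem. When $\kappa H\gg\Lambda^3$, the second term in Corollary~\ref{cor}(3) is itself $o(\kappa H)$, so their expansion does not detect it.
\item For a fixed smooth $D$, the error in Theorem~\ref{thm:local} is $O(\kappa^{-1})$, where \cite{AK} has $o(1)$. For the mean over a square of side $\ell$, it is $O((\kappa\ell)^{-1})$. Helffer and Kachmar \cite{HK} obtained $O(\ell+(\kappa\ell)^{-1})$ for $B_0=1$.
\item Corollary~\ref{cor}(3) covers the range strictly between the orders $\kappa^{-1}\ln\kappa$ and $\kappa$ of the first two critical fields. The restriction $H\le c_2\kappa$ in Theorem~\ref{thm:main} is natural, since large values of $H/\kappa$ destroy superconductivity; see \cite{As} for step fields.
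\end{enumerate}
We do not prove that $\kappa^{-1}\Rem(\kappa,b\kappa)$ converges when $b$ is fixed and $b\min|B_0|<1$. We expect this to require information on the vortex lattice at fixed $b$, which none of our arguments uses.

\subsection*{Notation}
We write $\nabla^\perp=(\partial_2,-\partial_1)$, and $|\cdot|$ denotes area or length. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on the data of Assumption~\ref{ass}, on $c_2$, and on $c_1$ when it is present. Throughout,
\[
L=\sqrt{\kappa H},\qquad \ep=\sqrt{H/\kappa},\qquad \err=L\Lambda\ln\Lambda+\Lambda^2 .
\]
Thus $\Lambda=\max\{2,\ln(1/\ep)\}$ and $\ep\le\sqrt{c_2}$.

\subsection*{On the proofs and the organization of the paper}
The proof has three ingredients.
\begin{itemize}
\item For any union of unit squares, the minimal energy equals the bulk energy up to a term that involves only the boundary data (Section~\ref{sec:lim}). Hence no interior cuts are paid for.
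\item Inserting a single vortex in a minimizer shows that the induced field lowers the energy by at most $C\ln^2\kappa$ (Section~\ref{sec:apriori}).
\item An exponential weight joins the bulk estimate to a vortex lower bound near $\Sigma$ (Section~\ref{sec:lb}).
\end{itemize}
Several of the tools are borrowed. Comparing a set with its complement in a large box is a classical device for thermodynamic limits (cf.\ \cite{Fi}). Obtaining equidistribution by changing boundary data at a surface cost is in the spirit of \cite{ACO}. Working cell by cell on an averaged grid is standard in vortex analysis (cf.\ \cite{ABO}). The factorization \eqref{eq:LM} is of the type introduced in \cite{LM}, and we use the vortex balls and the Jacobian estimate of \cite{Je,Sa,JS} in the form given in \cite{SS07}.

Section~\ref{sec:ub} contains the upper bound, and Section~\ref{sec:proofs} completes the proofs. Two technical lemmas are proved in the appendices.

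\section{The limiting energies}\label{sec:lim}

In this section, $\ab$ is a continuous divergence free vector field on $\R^2$ such that $B=\curl\ab$ satisfies $|B|\le1$. We write
\[
\na=\nabla-i\ab,\qquad e(u)=|\na u|^2+\frac{(1-|u|^2)^2}{2\ep^2}.
\]
On a disc of radius $2$, the field $\ab$ differs from the Biot--Savart field of the restriction of $B$ by the gradient of a harmonic function. So there is a gauge in which $|\ab|\le C$ on that disc. We call it a \emph{bounded gauge}.

\subsection*{A weighted lower bound}
The following lemma is proved in Appendix~\ref{app:vortex}.

\begin{lemma}\label{lem:vortex}
Let $U$ be a bounded open set and $U^+=\{\dist(\cdot,U)<3\}$. Let $\omega>0$ and $\phi$ be Lipschitz functions on $\R^2$ such that
\[
|\nabla\omega|\le\omega/\Lambda,\qquad|\phi|\le\omega,\qquad|\nabla\phi|\le K\omega,\qquad\phi=0\text{ outside }U.
\]
There is $C_K$, depending only on $K$, such that for all $u\in H^1(U)$ with $|u|\le1$,
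\[
\int_U\omega\big(e(u)-|\na u|\big)\ge\Lambda\int_U\phi B-\frac14\int_U\omega\Big(1+\frac{\Lambda|\nabla\phi|}\omega\Big)^2-C_K\ln\Lambda\int_{U^+}\omega .
\]
\end{lemma}

Let $\beta$ be one of the values of $B_0$. For $\ab=\beta\Ab_0$, let $u_R$ minimize $\int_{Q_R}e$ over $H^1(Q_R)$. This function is smooth in $Q_R$, and $|u_R|\le1$. A dilation in \eqref{eq:g} gives
\begin{equation}\label{eq:f}
\lim_{R\to\infty}\frac1{R^2}\int_{Q_R}e(u_R)=f_\beta:=\frac1{\ep^2}\Big(g(\ep^2|\beta|)+\frac12\Big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:f}
We have $f_\beta=|\beta|\Lambda+O(\ln\Lambda)$ and $\limsup_{R\to\infty}R^{-2}\int_{Q_R}|\na u_R|\le C\ln\Lambda$.
\end{lemma}
\begin{proof}
It is known that $g(b)\le-\frac12+\frac b2\ln\frac1b+O(b)$ as $b\to0$; see \cite[Thm.~1.4]{SS03} or \cite[Sec.~2.2]{CK}. Since also $g\le0$, this gives $f_\beta\le|\beta|\Lambda+C$. Apply Lemma~\ref{lem:vortex} with $U=Q_R$, $\omega=1$ and $\phi=\sgn\beta\,\min\{1,\dist(\cdot,\R^2\setminus Q_R)\}$. As $R\to\infty$ we obtain
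\[
f_\beta-\limsup_{R\to\infty}\frac1{R^2}\int_{Q_R}|\na u_R|\ge|\beta|\Lambda-C\ln\Lambda .
\]
Both claims follow.
\end{proof}

\subsection*{The energy of a block}
Fix a grid $y+\mathbb Z^2$. Its closed unit squares are called \emph{cells}, and their sides are called \emph{edges}. A \emph{block} is the interior of a finite union of cells. If $S$ is a finite union of edges, $H^1(S)$ consists of the continuous functions on $S$ that are $H^1$ on each edge. With $\tau$ the unit tangent, we put
\[
q(u;S)=\int_S\Big(|\tau\cdot\na u|^2+\frac{(1-|u|^2)^2}{2\ep^2}+\Lambda|\tau\cdot\na u|+\Lambda\Big)ds .
\]
In the rest of this section, all order parameters have modulus at most $1$. The next lemma is proved in Appendix~\ref{app:ext}.

\begin{lemma}\label{lem:ext}~
\begin{enumerate}
\item If $Q$ is a cell, every $u\in H^1(\partial Q)$ has an $H^1$ extension to $Q$ with $\int_Qe(u)\le Cq(u;\partial Q)$.
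\item Every $u\in H^1(S)$ extends to any finite set of new edges in such a way that each new edge $I$ satisfies $q(u;I)\le C\Lambda+Cq(u;S_I)$. Here $S_I$ is the union of the edges of $S$ that touch $I$. If $|u|=1$ on $S$, then $|u|=1$ and $|\tau\cdot\na u|\le\pi$ on the new edges.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:block}
Let $P$ be a block whose closure lies in a simply connected open set on which $B=\beta$. Let $u\in H^1(\partial P)$, and put $\mathcal B=q(u;\partial P)+|\partial P|\Lambda\ln\Lambda$.
\begin{enumerate}
\item Some $v\in H^1(P)$ with trace $u$ satisfies $\int_P(e(v)-f_\beta)\le C\mathcal B$.
\item Every $v\in H^1(P)$ with trace $u$ satisfies $\int_P(e(v)-f_\beta)\ge-C\mathcal B$.
\end{enumerate}
The constant $C$ does not depend on $P$.
\end{proposition}
\begin{proof}
After a change of gauge we may take $\ab=\beta\Ab_0$ on all of $\R^2$. Recall that a translate of a function, multiplied by a suitable phase, then has the translated values of $|u|$, $|\na u|$ and $e(u)$. We call it a magnetic translate.

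{\bf Step 1.} (Proof of (1).) Let $P'$ be the union of the cells of $P$ that do not touch $\partial P$. There are at most $C|\partial P|$ other cells in $P$, and $|\partial P'|\le C|\partial P|$.

For $z$ with $P'+z\subset Q_R$, let $u^z$ be the magnetic translate of $u_R$ such that $|u^z|=|u_R(\cdot+z)|$. Set $v=u^z$ on $P'$ and $v=u$ on $\partial P$. Extend $v$ to the remaining edges, and then to the remaining cells, by Lemma~\ref{lem:ext}. This gives
\[
\int_Pe(v)\le\int_{P'}e(u^z)+Cq(u^z;\partial P')+Cq(u;\partial P).
\]
The admissible $z$ form a set of area $R^2(1-o(1))$ as $R\to\infty$. By Fubini's theorem, \eqref{eq:f} and Lemma~\ref{lem:f}, the mean over $z$ of the first two terms on the right is at most
\[
f_\beta|P'|+C|\partial P'|\Lambda\ln\Lambda+o(1).
\]
Since $f_\beta|P'|\le f_\beta|P|$, a large $R$ and a suitable $z$ give (1).

{\bf Step 2.} (Proof of (2).) Enclose $\overline P$ in the interior of a grid square of side $N$. Tile a square $T_n$ of side $nN$ with $n^2$ translates of it, and place a magnetic translate of $v$ on each copy of $P$. On $\partial T_n$ choose data of modulus one as in Lemma~\ref{lem:ext}(2). The complement in $T_n$ of the copies of $\overline P$ is a block, which we fill by Step~1. Therefore
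\[
\min_{H^1(T_n)}\int_{T_n}e\le f_\beta n^2N^2+n^2\int_P\big(e(v)-f_\beta\big)+Cn^2\mathcal B+CnN\Lambda\ln\Lambda .
\]
By \eqref{eq:f}, the left side is $f_\beta n^2N^2+o(n^2)$. Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\section{Energy upper bound}\label{sec:ub}

Let $\Fb\in\Hd$ be the field with $\curl\Fb=B_0$ \cite[Lem.~A.1]{AK}. From now on $U=L\Omega$, $B=B_0(\cdot/L)$ in $U$, $B=0$ outside $U$, and $\ab$ is the Biot--Savart field of $B$. Since $U$ is simply connected, $\ab$ is gauge equivalent to $L\Fb(\cdot/L)$ in $U$. Rescaling gives
\begin{equation}\label{eq:R0}
\Rem_0:=\min_{u\in H^1(U)}\int_U\big(e(u)-f_B\big)=\min_\psi\GL(\psi,\Fb)-\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0|\Big)\ge\Rem .
\end{equation}

\begin{proposition}\label{prop:ub}
There is a constant $C_0\ge1$ such that $\Rem_0\le-\gamma L\Lambda^{3/2}+C\,\err$ whenever $L\ge C_0\sqrt\Lambda$.
\end{proposition}

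We first describe the geometry, which is also used in Section~\ref{sec:lb}.

We may assume that $\Sigma$ is connected. Indeed, by Sard's theorem there are finitely many parallel lines that meet every component of $\Sigma$, avoid the vertices, and cross the arcs transversally. Add their intersections with $\overline\Omega$ to $\Sigma$. The new arcs have $p=0$, so $\gamma$ is unchanged. Now every component of $\Omega\setminus\Sigma$ is simply connected.

An arc of $L\Sigma$ has one \emph{side} in $U$ if it lies on $\partial U$, and two sides otherwise. To a side on which $B=\beta$ we assign the width $\ell=p\sqrt\Lambda/|\beta|$. Fix $T=K_0\sqrt\Lambda$ such that $T\ge\ell+10$ for all sides. Let $Z$ be the union of the closed discs of radius $K_1T$ centered at the vertices of $L\Sigma$. As the angles are non-zero, we can choose $K_1$ and then $C_0$ so that the following holds for $L\ge C_0\sqrt\Lambda$.
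\begin{itemize}
\item Along each arc, arc length $s$ and signed normal distance $t\in(-T,T)$ are positively oriented coordinates on a tube. Their Jacobian is $1-kt\ge\frac12$, where $|k|\le C/L$.
\item A point outside $Z$ is at distance less than $T$ from at most one arc. In that case it lies in the tube of this arc.
\end{itemize}
Let $d=\dist(\cdot,L\Sigma)$. The \emph{layer} $\mathcal L$ is the set of points of $\overline U\setminus Z$ that lie on some side and satisfy $d\le\ell$. It contains $L\Sigma\setminus Z$. Put
\[
\Phi=p\sqrt\Lambda-|\beta|d\quad\text{in }\mathcal L,\qquad\Phi=0\quad\text{elsewhere}.
\]
On each side, $\int_0^\ell\Phi^2dt=p^3\Lambda^{3/2}/(3|\beta|)$ and $\Lambda|\beta|\ell=p\Lambda^{3/2}$. By the definition of $p$, the sums of $p^3/|\beta|$ and of $p$ over the sides of a given arc are equal. The sum of $p\times\text{length}$ over all sides is $\frac32\gamma L$. Taking the curvature and the discs $Z$ into account, we find $|\mathcal L|\le CL\sqrt\Lambda$ and
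\begin{equation}\label{eq:layer}
\int_{\mathcal L}\Phi^2=\frac\gamma2L\Lambda^{3/2}+O(\Lambda^2),\qquad\int_{\mathcal L}\Lambda|B|=\frac{3\gamma}2L\Lambda^{3/2}+O(\Lambda^2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Consider the cells of $\mathbb Z^2$ that meet $\overline U$. \emph{Corner cells} are those that meet $Z$. \emph{Layer cells} are those that meet $\mathcal L$ but not $Z$. The others are \emph{bulk cells}, and they lie in $U\setminus L\Sigma$. Each layer cell lies in the tube of one arc, and layer cells belonging to different arcs are disjoint.

{\bf Step 1.} (Layer cells.) Fix an arc with $p\ne0$. Either it lies on $\partial U$, or $B$ changes sign across it. In both cases there is $\sigma\in\{\pm1\}$ such that $\int_0^tB\,dt'=\sigma|\beta||t|$ at all points of the tube in $U\setminus Z$. If $p=0$, take $\sigma=1$. The vector field
\[
\ab+\Big(\int_0^tB\,(1-kt')\,dt'-\sigma p\sqrt\Lambda\Big)\nabla s
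\]
is bounded and curl free in the tube, so it equals $\nabla\theta$ for a Lipschitz function $\theta$. We set $u=e^{i\theta}$ on the layer cells of the arc. On these cells $|\na u|\le C\sqrt\Lambda$, and at their points in $U$,
\begin{equation}\label{eq:current}
|\na u|=\big|p\sqrt\Lambda-|\beta|d\big|+O(\Lambda/L).
\end{equation}
In particular, $e(u)=\Phi^2+O(\Lambda^{3/2}/L)$ in $\mathcal L$. The intersection of $U$ with the layer cells differs from $\mathcal L$ by a set of area $O(L+\Lambda)$. By \eqref{eq:layer} and Lemma~\ref{lem:f}, the layer cells contribute
\[
\int_{\mathcal L}\big(\Phi^2-\Lambda|B|\big)+O(\err)=-\gamma L\Lambda^{3/2}+O(\err)
\]
to $\int_U(e(u)-f_B)$.

{\bf Step 2.} (Corner cells.) By Lemma~\ref{lem:ext}(2), we extend $u$ to all edges of the corner cells, with $|u|=1$ and $|\tau\cdot\na u|\le\pi$ on the new edges. We then fill these cells by Lemma~\ref{lem:ext}(1). There are $O(\Lambda)$ corner cells. Among them, $O(\sqrt\Lambda)$ share an edge with a layer cell, and each of these costs $O(\Lambda^{3/2})$. Each of the others costs $O(\Lambda)$. Since $f_B\ge0$, the total contribution is at most $C\Lambda^2$.

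{\bf Step 3.} (Bulk cells.) The bulk cells in a given component of $U\setminus L\Sigma$ form a block. Each boundary edge of such a block belongs to a corner cell or to a layer cell. In the first case it lies within distance $\sqrt2$ of $\partial Z$. In the second case $\ell<d\le\ell+\sqrt2$ on the edge.

So there are $O(L)$ such edges. On each of them $|u|=1$ and, by \eqref{eq:current}, $|\tau\cdot\na u|\le C(1+\Lambda/L)$. We fill the blocks by Proposition~\ref{prop:block}(1). They contribute at most
\[
CL\big((1+\Lambda/L)^2+\Lambda(1+\Lambda/L)+\Lambda\ln\Lambda\big)\le C\,\err .
\]
The traces agree on all edges, so $u\in H^1(U)$. Adding the three contributions finishes the proof.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

The next result holds for all $H>0$ and all $B_0\in L^2(\Omega)$, with constants depending only on $\Omega$.

\begin{proposition}\label{prop:field}
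Let $\kappa\ge2$ and let $(\psi,\Ab)$ be a minimizer. Put $w=\kappa H(\curl\Ab-B_0)$ in $\Omega$, and $w=0$ outside $\Omega$.
\begin{enumerate}
\item $w\in H^1(\R^2)$ and $\|\nabla w\|_2\le C\kappa$. In $\Omega$, the current $j={\rm Im}\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)$ equals $\nabla^\perp w$.
\item The mean of $w$ over any disc of radius $1/\kappa$ is $O(\ln\kappa)$, and $\|w\|_2\le C\ln\kappa$.
\item $\GL(\psi,\Fb)\le\Es+C\ln^2\kappa$. In particular, $0\le\Rem_0-\Rem\le C\ln^2\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
Varying $\Ab$ gives $\int_\Omega w\curl X=\int_\Omega j\cdot X$ for every $X\in H^1(\Omega;\R^2)$. Hence $\nabla^\perp w=j\mathbf 1_\Omega$ in $\R^2$. Testing the equation for $\psi$ with $\psi$ gives $\|j\|_2^2\le\kappa^2|\Omega|$. This proves (1).

Let $v$ be a complex Lipschitz function and $J={\rm Im}(\overline v\nabla v)$. Expand $\GL(v\psi,\Ab)$ and test the equation for $\psi$ with $(|v|^2-1)\psi$. The result is
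\begin{equation}\label{eq:LM}
0\le\GL(v\psi,\Ab)-\GL(\psi,\Ab)=\int_\Omega\Big(|\psi|^2|\nabla v|^2+2J\cdot j+\frac{\kappa^2}2|\psi|^4(1-|v|^2)^2\Big).
\end{equation}
Identify $\R^2$ with $\mathbb C$. Let $\overline w(z_0)$ be the mean of $w$ over the disc of center $z_0$ and radius $1/\kappa$. It vanishes if $\dist(z_0,\Omega)>1$. For the other points $z_0$, take
\[
v(z)=\frac{z-z_0}{\max\{|z-z_0|,1/\kappa\}} .
\]
Then $\curl J$ is $2\kappa^2$ times the indicator function of the disc. By (1), $\int_\Omega J\cdot j=2\pi\overline w(z_0)$. Using \eqref{eq:LM} for $v$ and for its complex conjugate, we obtain
\[
4\pi|\overline w(z_0)|\le\int_\Omega\Big(|\nabla v|^2+\frac{\kappa^2}2(1-|v|^2)^2\Big)\le2\pi\ln\kappa+C .
\]
Since $\|w-\overline w\|_2\le\kappa^{-1}\|\nabla w\|_2\le C$, this proves (2).

Finally, let $X=\kappa H(\Fb-\Ab)\in\Hd$, so that $\curl X=-w$. The functional is quadratic in the potential, and its first variation at $\Ab$ vanishes. Thus
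\[
\GL(\psi,\Fb)-\GL(\psi,\Ab)=\int_\Omega\big(|X|^2|\psi|^2+w^2\big)\le C\|w\|_2^2 ,
\]
where we used $\|X\|_{H^1}\le C\|\curl X\|_2$ \cite[Prop.~D.2.1]{FH}. This proves (3).
\end{proof}

\section{Energy lower bound}\label{sec:lb}

\begin{proposition}\label{prop:lb}
If $L\ge C_0\sqrt\Lambda$, then $\Rem_0\ge-\gamma L\Lambda^{3/2}-C\,\err$.
\end{proposition}
\begin{proof}
Let $u$ attain $\Rem_0$. Then $|u|\le1$ and $u$ is smooth in $U\setminus L\Sigma$. For a number $W\ge\Lambda$ to be chosen, define
\[
\omega=\exp\big(-(d-4)_+/W\big),\qquad\chi=(1-\omega)\mathbf 1_U .
\]
For $t\ge1$ we have $|U^+\cap\{d\le t\}|\le CLt$. Consequently,
\begin{equation}\label{eq:omega}
\int_{U^+}\omega\le CLW .
\end{equation}

{\bf Step 1.} (The bulk.) Fix a grid $y+\mathbb Z^2$. On each cell, let $\chi_y$ be the minimum of $\chi$ over that cell. Since $|\nabla\chi|\le\omega/W$, we have $0\le\chi-\chi_y\le C\omega/W$. For the same reason, the jump of $\chi_y$ across an edge is at most $C\omega/W$ at every point of the edge.

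For $s>0$, the cells where $\chi_y>s$ form one block in each component of $U\setminus L\Sigma$. Apply Proposition~\ref{prop:block}(2) to these blocks and integrate in $s$. An edge occurs in their boundary for a set of $s$ whose length is the jump of $\chi_y$. Hence
\[
\int_U\chi_y\big(e(u)-f_B\big)\ge-\frac CW\sum_{I\subset U\setminus L\Sigma}\int_I\omega\big(e(u)+\Lambda|\na u|+\Lambda\ln\Lambda\big)ds ,
\]
where the sum runs over edges. Replace $\chi_y$ by $\chi$, using $0\le f_B\le C\Lambda$, and average over $y\in[0,1]^2$. With a constant $C_1\ge1$ independent of $W$, we get
\[
\int_U\chi\big(e(u)-f_B\big)\ge-\frac{C_1}W\int_U\omega\big(e(u)+\Lambda|\na u|+\Lambda\ln\Lambda\big).
\]
Choose $W=2C_1\Lambda$ and add $\int_U\omega(e(u)-f_B)$ to both sides. Lemma~\ref{lem:f} and \eqref{eq:omega} give
\begin{equation}\label{eq:Y}
\Rem_0\ge\Big(1-\frac1{2\Lambda}\Big)Y-CL\Lambda\ln\Lambda,\qquad Y=\int_U\omega\big(e(u)-|\na u|-\Lambda|B|\big).
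\end{equation}

{\bf Step 2.} (A test function.) Let $\eta=\min\{1,\dist(\cdot,Z)/\sqrt\Lambda\}$, and put
\[
\zeta=\eta\,\sgn B\,\Big(1-\frac{\Phi^2}{\Lambda|B|}\Big)\quad\text{in }U,\qquad\zeta=0\quad\text{outside }U .
\]
Since $p^2\le2|\beta|$ on every side, $|\zeta|\le1$. The function $\zeta$ vanishes on $\partial U$, where $p^2=|\beta|$. On an arc that separates $\beta>0$ from $\beta'<0$, both of its traces equal $\eta(|\beta|-|\beta'|)/(|\beta|+|\beta'|)$. On the other arcs $p=0$ and $\sgn B$ does not jump.

Thus $\zeta$ is Lipschitz on $\R^2$, and $|\nabla\zeta|\le C/\sqrt\Lambda$. In $U\cap\{\eta=1\}$,
\[
\Lambda(|B|-\zeta B)=\frac{\Lambda^2}4|\nabla\zeta|^2=\Phi^2 .
\]
The set $\{\eta<1\}$ has area $O(\Lambda)$. By \eqref{eq:layer},
\begin{equation}\label{eq:zeta}
\int_U\Big(\Lambda(|B|-\zeta B)+\frac{\Lambda^2}4|\nabla\zeta|^2\Big)=\gamma L\Lambda^{3/2}+O(\Lambda^2),\qquad\int_U|\nabla\zeta|\le CL .
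\end{equation}

{\bf Step 3.} (Conclusion.) Apply Lemma~\ref{lem:vortex} with $\phi=\omega\zeta$. Here $|\nabla\phi|\le\omega(|\nabla\zeta|+1/\Lambda)$, so
\[
Y\ge-\int_U\omega\Big(\Lambda(|B|-\zeta B)+\frac{\Lambda^2}4|\nabla\zeta|^2+\Lambda|\nabla\zeta|+1\Big)-C\ln\Lambda\int_{U^+}\omega .
\]
Every term in the bracket is non-negative, and $\omega\le1$. From \eqref{eq:omega} and \eqref{eq:zeta} we obtain $Y\ge-\gamma L\Lambda^{3/2}-C\,\err$. Insert this in \eqref{eq:Y}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L\ge C_0\sqrt\Lambda$. Since $\kappa=L/\ep$, we have $\ln^2\kappa\le(\ln L+\Lambda)^2\le C\,\err$. So \eqref{eq:main} follows from Propositions~\ref{prop:ub}, \ref{prop:field}(3) and \ref{prop:lb}.

Suppose that $L<C_0\sqrt\Lambda$. The trial state $(1,\Fb)$ gives $0\le\Es+\frac12\kappa^2|\Omega|\le CL^4$. By Lemma~\ref{lem:f},
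\[
0\le\kappa^2\int_\Omega\Big(g\Big(\frac H\kappa|B_0|\Big)+\frac12\Big)=\int_Uf_B\le CL^2\Lambda .
\]
Hence both terms on the left side of \eqref{eq:main} are $O(\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (1), $\Lambda$ is bounded and $L\le C\kappa$. In (2), $\Lambda$ does not depend on $\kappa$, and $\gamma\Lambda^{3/2}>C\Lambda\ln\Lambda$ if $b$ is small. In (3), $\Lambda\to\infty$ and $\Lambda\le\ln\kappa\ll L^2$, so that $\err=o(L\Lambda^{3/2})$. For (4), the equation for $\psi$ gives $\Es=\|w\|_2^2-\frac{\kappa^2}2\int_\Omega|\psi|^4$, and Proposition~\ref{prop:field}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Here $\ep^2=b$ is fixed and $L=\sqrt b\,\kappa\to\infty$. The letter $C$ denotes constants depending only on $b$ and the values of $B_0$. The terms $O(1)$ may also depend on $\Sigma$.

Let $G$ be a component of $U\setminus L\Sigma$, let $\beta$ be the value of $B$ in $G$, and put $n_G=|\partial G\cap\partial U|$. As $G$ is simply connected, we may take $\ab=\beta\Ab_0$ in $G$. Choose at random, with equal probabilities, either $u_R$ or its rotation by $\pi/2$. Let $u$ be its magnetic translate by a vector uniformly distributed in $Q_{R-R_0}$. We fix $R_0$, independently of $R$, so that the translates of $G$ stay in $Q_{R-2}$. Interior elliptic estimates give $|\na u|+|\na^2u|\le C$.

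Let $\nu$ be the outer normal to $\partial U$, extended along the normal lines. Put $h=-(1-\dist(\cdot,\partial U))_+\,\nu\cdot\na u$. For large $L$ we have $|h|+|\na h|\le C$. Integrating by parts and using the equation for $u$, we find for $0\le\delta\le1$ that
\begin{equation}\label{eq:var}
\int_Ge(u+\delta h)\le\int_Ge(u)-2\delta\int_{\partial G\cap\partial U}|\nu\cdot\na u|^2ds+C\delta^2n_G+O(1).
\end{equation}
The last term comes from the points where $L\overline\Gamma$ meets $\partial U$.

We now take expectations and let $R\to\infty$. The expectation of $\int_Ge(u)$ is at most $f_\beta|G|+o(1)$. Because of the rotation, the expectation of $|\nu\cdot\na u|^2$ is $\frac12R^{-2}\int_{Q_{R-2}}|\na u_R|^2+o(1)$. Apply the Landau inequality $\int|\na v|^2\ge|\beta|\int|v|^2$ to $u_R$ multiplied by a cut-off function. This gives
\[
\int_{Q_{R-2}}|\na u_R|^2\ge|\beta|\int_{Q_R}|u_R|^4-O(R)=-2|\beta|g(b|\beta|)R^2+o(R^2).
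\]
The last equality follows from \eqref{eq:f} and the identity $\int_{Q_R}e(u_R)=\frac1{2\ep^2}\int_{Q_R}(1-|u_R|^4)$.

Take $\delta$ to be a small multiple of $|g(b|\beta|)|$. By \eqref{eq:var}, for some $R$ and some realization of $u$,
\[
\int_G\big(e(u+\delta h)-f_\beta\big)\le-c\,g(b|\beta|)^2n_G+O(1).
\]
Do this in every component, and multiply the resulting function by $\min\{1,\dist(\cdot,L\Gamma)\}$; this factor is $1$ if $\Gamma=\emptyset$. We obtain an element of $H^1(U)$, at an additional cost of at most $CL|\Gamma|+O(1)$. The claim follows from \eqref{eq:R0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The statement is trivial for bounded $\kappa$, so let $\kappa$ be large. Now $\Lambda\le C$, $\ep\approx1$ and $L\approx\kappa$. As in Section~\ref{sec:ub}, we take $\Sigma$ connected.

{\bf Step 1.} (Rescaling.) Let $u$ be $\psi(\cdot/L)$, written in the gauge of \eqref{eq:R0}. Put $X=L(\Ab-\Fb)(\cdot/L)$ and $\widetilde w=w(\cdot/L)$. Let $e_X$ be the energy density with potential $\ab+X$. Then $u$ minimizes $\int_Ue_X$, and Proposition~\ref{prop:field} gives
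\begin{equation}\label{eq:eX}
e(u)=e_X(u)+2X\cdot\nabla^\perp\widetilde w+|X|^2|u|^2,\qquad\int_U\big(|X|^2+|\widetilde w\curl X|\big)\le C\ln^2\kappa .
\end{equation}
The $W^{1,4}$ estimate for the curl-div system and the Ladyzhenskaya inequality yield
\[
\|X\|_\infty\le CL^{-1}\|w\|_4\le CL^{-1}\|w\|_2^{1/2}\|\nabla w\|_2^{1/2}\le C\kappa^{-1/3}.
\]
Use interior elliptic estimates in a bounded gauge. They show that $u$ is $C^1$ in $U$, and that $|\na u|+|\nabla\widetilde w|\le C$ at distance at least $1$ from $\partial U$. With Proposition~\ref{prop:field}(2), it follows that $|\widetilde w|\le C\ln\kappa$ at distance at least $\rho:=2+\sqrt{c_2}$ from $\partial U$.

{\bf Step 2.} (One block.) Let $P$ be a connected block with $\overline P\subset U\setminus L\Sigma$ and $\dist(P,\partial U)\ge\rho$. Put $n=|\partial P|$, so that $|P|\le n^2$. We claim that
\begin{equation}\label{eq:P}
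\Big|\int_P\big(e_X(u)-f_B\big)\Big|\le Cn .
\end{equation}
By Proposition~\ref{prop:block}, $\int_P(e(u)-f_B)\ge-Cn$. By the same proposition, there is $v$, equal to $u$ on $\partial P$, with $\int_P(e(v)-f_B)\le Cn$.

Suppose that $n\le\kappa^{1/3}$. For both $u$ and $v$ we have $|e_X-e|\le C\kappa^{-1/3}(1+e)$, and the integral of this over $P$ is at most $C\kappa^{-1/3}n^2\le Cn$. Since $\int_Pe_X(u)\le\int_Pe_X(v)$, we get \eqref{eq:P}.

Suppose that $n>\kappa^{1/3}$. Proposition~\ref{prop:field}(3) gives $\int_Pe(u)\le\int_Pe(v)+C\ln^2\kappa$. Hence $|\int_P(e(u)-f_B)|\le Cn$. Integrating by parts in \eqref{eq:eX}, we also find
\[
\Big|\int_P\big(e(u)-e_X(u)\big)\Big|\le C\ln^2\kappa+2\int_{\partial P}|\widetilde w||X|\,ds\le Cn .
\]
This proves \eqref{eq:P} in both cases.

The equation for $u$ gives $\int_Pe_X(u)=\frac1{2\ep^2}\int_P(1-|u|^4)+O(n)$. By \eqref{eq:f} and \eqref{eq:P},
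\begin{equation}\label{eq:P4}
\Big|\int_P\big(|u|^4+2g(\ep^2|B|)\big)\Big|\le C|\partial P| .
\end{equation}

{\bf Step 3.} (General sets.) Let $\mathcal N$ be the area of $\{x\in LD:\dist(x,\partial(LD))\le\rho+3\}$. Let $P_0$ be the block formed by the cells in $LD$ at distance at least $\rho$ from $\partial(LD)$. Then $|LD\setminus P_0|+|\partial P_0|\le C\mathcal N$.

A component of $P_0$ with perimeter $n$ has diameter at most $n$, so at most $Cn$ of its cells meet $L\Sigma$. Removing all such cells leaves a block $P_1$ with $|LD\setminus P_1|+|\partial P_1|\le C\mathcal N$. Sum \eqref{eq:P4} over the components of $P_1$. On $LD\setminus P_1$ the integrand is bounded by $1$ in absolute value. Dividing by $L^2$ proves the theorem.
\end{proof}

\appendix

\section{The weighted vortex estimate}\label{app:vortex}

We use Theorems~4.1 and~6.1 of \cite{SS07}, with zero magnetic potential and $\alpha=\frac12$. Write $e_0(u)=|\nabla u|^2+(1-|u|^2)^2/(2\ep^2)$ and $J={\rm Im}(\overline u\nabla u)$.

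\begin{theorem}[\cite{SS07}]\label{thm:balls}
There are universal constants $\ep_0,C>0$ with the following property. Let $O\subset\R^2$ be a smooth bounded open set, $u\in C^1(\overline O)$, $\ep<\ep_0$ and $\ep^{1/5}\le r<1$. Assume that $M=\int_Oe_0(u)\le\ep^{-1/2}$. Then there are a set $V\subset O$, covered by discs of total radius $r$, and an integer $0\le N\le CM$, such that
\[
\int_Ve_0(u)\ge2\pi N\Big(\ln\frac r{N\ep}-C\Big)\quad\text{if }N\ne0,
\]
and, for every Lipschitz function $\varphi$ with compact support in $O$,
\[
\Big|\int_OJ\cdot\nabla^\perp\varphi\Big|\le2\pi N\|\varphi\|_\infty+Cr(1+M)\|\varphi\|_{W^{1,\infty}} .
\]
\end{theorem}
Here $N$ is the sum of the absolute values of the degrees of the vortex balls.

\begin{proof}[Proof of Lemma~\ref{lem:vortex}]
In this proof, constants depend only on $K$. Put $m=\frac12(1+\Lambda|\nabla\phi|/\omega)\le C\Lambda$, and
\[
e_m=(|\na u|-m)^2+\frac{(1-|u|^2)^2}{2\ep^2}\ge0,\qquad\mu(\varphi)=\int_U\Big(\varphi B+{\rm Im}(\overline u\na u)\cdot\nabla^\perp\varphi\Big).
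\]

{\bf Step 1.} (One square.) Let $Q$ be an open square of side $1+1/\Lambda$, and let $O=Q\cap U$. Let $\varphi$ be a Lipschitz function vanishing outside $O$, with $|\varphi|\le1$ and $|\nabla\varphi|\le C\Lambda$. We claim that
\begin{equation}\label{eq:one}
(\Lambda-C\ln\Lambda)_+|\mu(\varphi)|\le\int_Oe_m+C .
\end{equation}
Only large $\Lambda$ needs to be considered, and then $\ep=e^{-\Lambda}$. Work in a bounded gauge. By truncating $\varphi$, shrinking $O$ and mollifying $u$, we may assume the regularity and support conditions of Theorem~\ref{thm:balls}. Since $|\nabla u|\le\big||\na u|-m\big|+C\Lambda$,
\begin{equation}\label{eq:e0}
e_0(u)\le(1+1/\Lambda)e_m+C\Lambda^3 .
\end{equation}
Let $M=\int_Oe_0(u)$. If $M>\Lambda^5$, then
\[
\Lambda|\mu(\varphi)|\le C\Lambda^2\sqrt M\le M/4\le\int_Oe_m .
\]
If $M\le\Lambda^5$, apply Theorem~\ref{thm:balls} with $r=\Lambda^{-7}$. We have
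\[
\mu(\varphi)=\int_O\big(J+(1-|u|^2)\ab\big)\cdot\nabla^\perp\varphi ,
\]
and the term containing $\ab$ is at most $C\Lambda\ep\sqrt M$ in absolute value. Hence $|\mu(\varphi)|\le2\pi N+C/\Lambda$. On the other hand, $N\le C\Lambda^5$ and $|V|\le\pi\Lambda^{-14}$. So \eqref{eq:e0} gives
\[
2\pi N(\Lambda-C\ln\Lambda)\le\int_Ve_0(u)\le(1+1/\Lambda)\int_Oe_m+C .
\]
This proves \eqref{eq:one}.

{\bf Step 2.} (Summation.) For $k\in\mathbb Z^2$, let $Q^k$ be the open square of side $1+1/\Lambda$ centered at $y+k$. Choose a partition of unity $(\theta_k)$ such that $\theta_k$ vanishes outside $Q^k$ and $|\nabla\theta_k|\le C\Lambda$. Let $\omega_k=\sup_{Q^k}\omega$, so that $\omega_k\le(1+C/\Lambda)\omega$ in $Q^k$.

Apply \eqref{eq:one} to $\theta_k\phi/\omega_k$, multiply by $\omega_k$, and sum over the squares that meet $U$. Then average over $y\in[0,1]^2$. The mean of $\sum_k\mathbf 1_{Q^k}$ is $(1+1/\Lambda)^2$. We obtain a number $\Lambda'\in[0,\Lambda]$, with $\Lambda-\Lambda'\le C\ln\Lambda$, such that
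\[
\int_U\omega e_m+C\int_{U^+}\omega\ge\Lambda'\mu(\phi)\ge\Lambda\int_U\phi B-C\ln\Lambda\int_U\omega-\Lambda\int_U|\nabla\phi||\na u| .
\]
Finally, $\omega e_m=\omega\big(e(u)-|\na u|\big)-\Lambda|\nabla\phi||\na u|+\omega m^2$. The terms $\Lambda|\nabla\phi||\na u|$ cancel, and the lemma follows.
\end{proof}

\section{Extension to cells and edges}\label{app:ext}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Replacing $\ep$ by $\min\{\ep,\frac12\}$ changes only the constants, so we assume $\ep\le\frac12$.

{\bf Proof of (1).} Using a bounded gauge and a bi-Lipschitz map, we reduce to the unit disc with $\ab=0$. Let
\[
M=\int_0^{2\pi}\big(|u'|^2+\ep^{-2}(1-|u|^2)^2\big)d\theta .
\]
We must find an extension with energy at most $C(1+M+\Lambda\int|u'|)$.

Suppose first that $\min|u|<\frac12$. Then $M\ge c/\ep$. Indeed, either $|u|\le\frac34$ on the whole circle, or $|u|$ crosses $[\frac12,\frac34]$, in which case we use $M\ge2\ep^{-1}\int(1-|u|^2)|u'|$. Interpolate linearly between $u$ at radius $1$ and the constant $1$ at radius $1-\ep$, and extend by $1$ inside. The energy is at most $C(\ep M+1/\ep)\le CM$.

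Suppose now that $|u|\ge\frac12$. Write $u=\rho e^{i(n\theta+\vartheta)}$ with $n\in\mathbb Z$ and $\vartheta$ periodic. Then
\[
|n|\le C\int|u'|,\qquad n^2+\int|\vartheta'|^2\le CM .
\]
In the annulus $\frac12<|z|<1$, interpolate $\rho$ linearly to $1$, and $\vartheta$ linearly to its mean. By Poincar\'e's inequality this costs at most $CM$.

After a dilation, it remains to extend $e^{in\theta}$ to the unit disc with energy at most $C(1+|n|\Lambda)$. By conjugation we may assume $n\ge1$, the case $n=0$ being trivial. The map $\Theta(z)=z-\frac12(1-|z|)$ is Lipschitz, equals $z$ on the unit circle, and satisfies $|\Theta(z)|\ge\frac12|z-\frac13|$. Let
\[
V=\Theta/\max\{|\Theta|,\ep/12\}.
\]
Then $\int|\nabla V|^2\le C\Lambda$, and $|V(z)|=1$ unless $|z-\frac13|<\ep/6$. We take the extension $V(z^n)$. By conformal invariance, its Dirichlet energy is $n\int|\nabla V|^2\le Cn\Lambda$. Where $|V(z^n)|<1$ we have $|z^n|\ge\frac16$, so the Jacobian of $z\mapsto z^n$ is at least $n^2/36$ there. This set therefore has area at most $C\ep^2$, and the potential energy is bounded.

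{\bf Proof of (2).} Assign the value $1$ to the grid points outside $S$. On a new edge $I$, choose the gauge in which $\tau\cdot\ab=0$. Interpolate the phase linearly, with variation at most $\pi$. Let the modulus pass linearly from its value at each endpoint to $1$, within distance $\ep$ of that endpoint. Then
\[
q(u;I)\le C\Lambda+\frac C\ep\sum_{x\in\partial I}(1-|u(x)|)^2 .
\]
If $x$ is an endpoint of an edge $I'\subset S$ and $\rho=|u|$, then
\[
(1-\rho(x))^2\le\int_{I'}\big((1-\rho)^2+2(1-\rho)|\rho'|\big)ds\le C\ep\,q(u;I').
\]
This gives the required bound. The last assertion is clear from the construction.
\end{proof}

\end{document}
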